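# A short proof of the transverse spin-gradient approximation by gluing overlapping fermionic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Csirik's error bound for the transverse spin-gradient approximation to the grand-canonical Levy–Lieb functional, including the existence of the spin-spiral gas energy. The main tool is that fermionic states with overlapping supports can be glued so that their densities add and their indirect Coulomb energies are subadditive. The resulting estimate is slightly stronger than the original: the error term $\int\rho^2$ becomes $\int\rho^{5/3}$ in its first form, and one gradient term disappears from its second form.

## 1. The result

### Definitions

A *state* $\Gamma$ is a density operator on the fermionic Fock space over $\mathfrak h=L^2(\mathbb R^3;\mathbb C^2)$ that commutes with the particle number and has finite mean particle number, kinetic energy and Coulomb energy. Write its one-particle density matrix as $\gamma=\sum_k|u_k\rangle\langle u_k|$. Its *spin density* is the $2\times2$ matrix $R_\Gamma=\sum_k u_ku_k^*$. For any spin density $R$ we write $\rho=\operatorname{tr}R$. The norm $|\cdot|$ on matrices is the Hilbert–Schmidt norm.

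Let $\rho^{(2)}_\Gamma$ be the pair density and $c_\Gamma=\rho^{(2)}_\Gamma-\rho_\Gamma\otimes\rho_\Gamma$. For a bounded kernel $k$, put
$$I_k(\Gamma)=\frac12\iint\frac{k(x,y)\,c_\Gamma(x,y)}{|x-y|}\,dx\,dy,\qquad I=I_1 .$$
The integral converges absolutely, since $\rho_\Gamma\in L^1\cap L^3$ by Sobolev's inequality. A function $k$ of one variable stands for the kernel $k(x-y)$. The Levy–Lieb energy with the Hartree term subtracted is
$$E(R)=\inf\{\operatorname{Tr}(-\Delta\gamma)+I(\Gamma):R_\Gamma=R\}.$$

For a real function $\varphi$, let $U_\varphi=e^{-i\varphi\sigma_3/2}$, where $\sigma_3=\operatorname{diag}(1,-1)$. To define the reference gas, take the following data, as in [3].

- Bounded domains $\Omega_N$ with volumes $V_N\to\infty$, such that the $r$-neighbourhood of $\partial\Omega_N$ has volume at most $CrV_N^{2/3}$ for $r\le V_N^{1/3}/C$.
- Lengths $\delta_N$ with $\delta_NV_N^{-1/3}\to0$ and $\delta_NV_N^{1/3}\to\infty$.
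- A radial, compactly supported probability density $\chi$ with $\sqrt\chi\in H^1$.

Put $\Theta_N=1_{\Omega_N}*\delta_N^{-3}\chi(\cdot/\delta_N)$.

**Theorem.** (a) *For every constant matrix $R\ge0$ and every $q\in\mathbb R^3$, the limit*
$$e(R,q)=\lim_{N\to\infty}V_N^{-1}E\big(\Theta_N\,U_{q\cdot x}RU_{q\cdot x}^*\big)$$
*exists, is independent of these data, and is a Borel function of $(R,q)$.*

(b) *Let $p>3$, $1/p\le\theta\le1$ and $b=\max\{2p,(1+3\theta)p\}-1$. Let $\kappa=5/3$ if $p\theta\ge5/3$, and $\kappa=2$ otherwise. Let $R\ge0$ satisfy $\sqrt R\in H^1(\mathbb R^3)$ and $\nabla R^\theta\in L^p$. Let $\varphi\in W^{2,p}_{\rm loc}$ be real, with $R^{1/p}\in W^{1,p}_{\rm loc}(\{\nabla\varphi\ne0\})$, and assume that the integrals on the right below are finite. Then for every $\varepsilon>0$,*
$$
\begin{aligned}
\Big|E(U_\varphi RU_\varphi^*)-\int e(R,\nabla\varphi)\Big|
\le{}&\varepsilon\int\big(\rho+\rho^\kappa+\rho|\nabla\varphi|^2\big)+\frac{C(1+\varepsilon)}{\varepsilon}\int|\nabla\sqrt R|^2+\frac C{\varepsilon^b}\int|\nabla R^\theta|^p\\
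&+\frac C{\varepsilon^{2p-1}}\Big(\int\rho|D^2\varphi|^p+\int_{\{\nabla\varphi\ne0\}}|\nabla\varphi|^2|\nabla R^{1/p}|^p\Big),
\end{aligned}\tag{1}
$$
*where $C=C(p,\theta)$.*

### Previous results

Lewin, Lieb and Seiringer [10] proved the first estimate of this kind. It concerns scalar or collinear densities with $\varphi=0$, and has $\kappa=2$, $b=4p-1$ and $2\le p\theta\le1+p/2$. Eich and Gross [5] proposed the spin-spiral gas as a reference system.

Csirik [3] constructed the limit in (a). His main theorem is (1) with $\kappa=2$, for $2/p\le\theta<1$. It has a second form, valid when $\nabla R^{1/p}\in L^p$, in which the third term is replaced by
$$C\varepsilon^{1-2p}\int\big(|\nabla R^\theta|^p+|\nabla R^{1/p}|^p\big)$$
and the constants depend only on $p$. To my knowledge, the proof in [3] is the only previous one.

Our theorem contains both forms. The first follows from $\rho^{5/3}\le\rho+\rho^2$ on replacing $\varepsilon$ by $\varepsilon/2$. The second follows from the case $\theta=1/p$, where $b=2p-1$, and its term $|\nabla R^\theta|^p$ turns out to be unnecessary.

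It was conjectured in [10] that $\rho+\rho^2$ can be replaced by $\rho^{4/3}+\rho^{5/3}$. We obtain the exponent $5/3$, but keep the term $\rho$.

### What is new in the proof

The trial states in [3, 4, 10] combine interacting states with disjoint supports. This forces corridors between the pieces, and the charge missing from the corridors must be restored. In [3] that requires a skeleton function with a delicate Fourier estimate and, separately, a Poisson process of islands for adding particles.

Lemma 1 below glues overlapping states directly and replaces both constructions. It also allows a local energy that contains no derivative of the cutoff. A single comparison inequality (Lemma 4) then changes the density, the spin direction and the wavevector at once. We use cubes of random size instead of tetrahedra, so the electrostatic inequality has a short direct proof. The regularity theory of $e$ reduces to one one-sided inequality (Lemma 7).

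The construction in Lemma 1 combines Fock-space localization [9] with the mixing of independent copies used in Hudson's central limit theorem [8] and in fermionic convolution [2, 13]. I have not found it used for this purpose before. The sliding argument follows the idea of Graf and Schenker [7].

Three ideas come from [3] and are proved here in the form needed: the removal and convexity argument in Lemma 7, the two cases in Lemma 8, and the truncation at the minimum of $|\nabla\varphi|$ in Lemma 9.

No result of [3, 4, 7, 10] is assumed. Besides textbook analysis, we use only the existence of quasi-free states [1]:

> **(QF)** Every trace-class operator $0\le\gamma\le1$ with finite kinetic energy is the one-particle density matrix of a state with $c_\Gamma(x,y)=-|\gamma(x,y)|^2\le0$.

Constants $C$ are universal, except that they may depend on the data defining $\Theta_N$ in the proof of Corollary 6, and on $p,\theta$ where these occur.

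## 2. Gluing

**Lemma 1.** *Let $\Gamma_1,\dots,\Gamma_n$ be states, and let $B_1,\dots,B_n$ be matrix-valued functions with $\sum_jB_jB_j^*\le1$. Suppose each $\gamma_j'=B_j\gamma_jB_j^*$ has finite kinetic energy. Then there is a state $\Gamma$ such that, for every bounded real function $f$,*
$$\gamma=\sum_j\gamma_j',\qquad I_{f\otimes f}(\Gamma)\le\sum_jI_{f\otimes f}(\Gamma_j|_{B_j}).$$
*Here $\Gamma_j|_{B_j}$ is the state obtained by applying the construction to $(\Gamma_j,B_j)$ alone. Its pair density is at most that of $\Gamma_j$. If $B_j^*B_j$ is a scalar function $\beta_j$, then $c_{\Gamma_j|_{B_j}}=(\beta_j\otimes\beta_j)\,c_{\Gamma_j}$.*

*Proof.* Put $B_0=(1-\sum_jB_jB_j^*)^{1/2}$ and let $\Gamma_0$ be the vacuum. The map $Ju=(B_j^*u)_{j=0}^n$ is an isometry from $\mathfrak h$ into $\mathfrak h^{\oplus(n+1)}$. The exponential law for Fock spaces gives
$$\mathcal F(\mathfrak h)^{\otimes(n+1)}\cong\mathcal F(\mathfrak h^{\oplus(n+1)})\cong\mathcal F(J\mathfrak h)\otimes\mathcal F((J\mathfrak h)^\perp).$$
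Let $\Gamma$ be the partial trace of $\Gamma_0\otimes\dots\otimes\Gamma_n$ over the last factor, with $J\mathfrak h$ identified with $\mathfrak h$. It commutes with the particle number. Its correlations are computed in the product state by substituting
$$a(u)=\sum_ja_j(B_j^*u),$$
where the $a_j$ are the mutually anticommuting annihilation operators of the copies.

Each copy conserves its own particle number. Thus only terms with equally many $a_j^*$ and $a_j$, for every $j$, survive. This gives $\gamma=\sum_j\gamma_j'$ and the two-particle density matrix
$$\Gamma^{(2)}=\sum_jB_j^{\otimes2}\,\Gamma_j^{(2)}(B_j^*)^{\otimes2}+\sum_{j\ne k}(\gamma_j'\otimes\gamma_k')(1-\mathrm{Ex}),$$
where $\mathrm{Ex}$ exchanges the two particles. The case $n=1$ gives the assertions about $\Gamma_j|_{B_j}$. In general, taking the diagonal gives
$$c_\Gamma(x,y)=\sum_jc_{\Gamma_j|_{B_j}}(x,y)-\sum_{j\ne k}\operatorname{tr}\big[\gamma_j'(x,y)\gamma_k'(y,x)\big].$$

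Write $\gamma_j'=\sum_a|u_a\rangle\langle u_a|$ and $\gamma_k'=\sum_b|v_b\rangle\langle v_b|$, and put $g_{ab}(x)=v_b(x)^*u_a(x)$. The trace above equals $\sum_{a,b}g_{ab}(x)\overline{g_{ab}(y)}$. This series is absolutely bounded by $\rho_\Gamma(x)\rho_\Gamma(y)$, so $\Gamma$ has finite Coulomb energy. Its integral against $f(x)f(y)/|x-y|$ is nonnegative because the Coulomb kernel is positive definite. ∎

## 3. The local energy

We work in the rotating frame. For a continuous vector field $A$, set
$$D_A=-i\nabla-\tfrac12A\sigma_3,\qquad \tau_A[\gamma]=\sum_k|D_Au_k|^2,\qquad T_A(\Gamma)=\int\tau_A[\gamma].$$
The function $\tau_A[\gamma]$ is linear in $\gamma$. For a continuous weight $0\le f\le1$, define
$$\mathcal E_A(\Gamma;f)=\int f\,\tau_A[\gamma]+I_{f\otimes f}(\Gamma),$$
$$E_A(R;f)=\inf\{\mathcal E_A(\Gamma;f):R_\Gamma=R\text{ on a neighbourhood of }\operatorname{supp}f\}.$$
We call the states in this infimum *admissible*, and we omit $f$ when $f=1$.

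We have $-i\nabla(U_\varphi u)=U_\varphi D_{\nabla\varphi}u$, and spin rotations do not change $c_\Gamma$. Therefore, for $\varphi\in C^1$,
$$E(U_\varphi RU_\varphi^*)=E_{\nabla\varphi}(R)\qquad\text{if }\int\rho|\nabla\varphi|^2<\infty.\tag{2}$$
The natural size of the energy density is
$$H(\rho,A)=\rho^{4/3}+\rho^{5/3}+\rho|A|^2 .$$

We need two a priori bounds. For the first, let $\mathcal K$ be a bounded positive definite kernel with $|\mathcal K(x,y)|\le\mathrm{const}/|x-y|$. Take the expectation of $\iint\mathcal K\,d\mu\,d\mu\ge0$, where $\mu=\sum_i\delta_{x_i}-\rho_\Gamma$ and the $x_i$ are the particle positions. This gives
$$\iint\mathcal K\,c_\Gamma\ge-\int\mathcal K(x,x)\rho_\Gamma(x)\,dx.\tag{3}$$
The next lemma is a weighted Lieb–Oxford inequality [11], proved by the maximal function argument of [12].

**Lemma 2.** *If $k\ge0$ is a continuous positive definite function and $0\le f\le1$, then*
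$$I_{k\cdot(f\otimes f)}(\Gamma)\ge-Ck(0)\int f\rho_\Gamma^{4/3}.$$

*Proof.* For a ball $\mathcal B=\mathcal B(z,r)$, put $m=\int_{\mathcal B}f\rho_\Gamma$. Then
$$\iint_{\mathcal B\times\mathcal B}f(x)k(x-y)f(y)\,c_\Gamma(x,y)\ge-k(0)\min\{m,m^2\}.$$
The bound with $m$ follows from (3). The bound with $m^2$ follows from $\rho_\Gamma^{(2)}\ge0$ and $0\le k\le k(0)$.

By Euclidean invariance and scaling, $|x-y|^{-1}$ is a constant multiple of $\iint1_{\mathcal B(z,r)}(x)1_{\mathcal B(z,r)}(y)\,r^{-5}dr\,dz$ (see [6]). Moreover $m\le Cr^3\mathcal M(z)$, where $\mathcal M$ is the maximal function of $f\rho_\Gamma$. Finally,
$$\int_0^\infty\min\{r^3\mathcal M,r^6\mathcal M^2\}\,r^{-5}dr=\tfrac32\mathcal M^{4/3}.$$
The Hardy–Littlewood maximal inequality in $L^{4/3}$ finishes the proof. ∎

The second bound uses a dyadic version of the trial state in [10].

**Lemma 3.** *If $\sqrt R\in H^1$, there is a state with spin density $R$ such that $c_\Gamma\le0$ and*
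$$\tau_A[\gamma]\le C\big(\rho^{5/3}+\rho|A|^2+|\nabla\sqrt R|^2\big).$$

*Proof.* Choose a real $\phi\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\phi(t-n)^2=1$. Put $\phi_n=\phi(\log_2\rho-n)$, with value zero where $\rho=0$. Let $F_n=\phi_n\sqrt R$ and $r_n=2^{n+1}$. The Fermi projection $\Pi_n=1(-\Delta\le(6\pi^2r_n)^{2/3})$ has spin density $r_n$ times the identity. Set
$$\gamma=\sum_nr_n^{-1}F_n\Pi_nF_n .$$
Then $0\le\gamma\le\sum_nr_n^{-1}F_n^2\le\sum_n\phi_n^2\le1$, and the spin density of $\gamma$ is $\sum_nF_n^2=R$. Since the Fermi ball is symmetric,
$$\tau_0[\gamma]=\sum_n\Big(|\nabla F_n|^2+\tfrac35(6\pi^2r_n)^{2/3}|F_n|^2\Big)\le C\big(|\nabla\sqrt R|^2+\rho^{5/3}\big).$$
Here we used $|\nabla\sqrt\rho|\le|\nabla\sqrt R|$, and $r_n\le4\rho$ where $\phi_n\neq0$. Now use $\tau_A\le2\tau_0+\rho|A|^2$ and (QF). ∎

Lemmas 2 and 3 give
$$|E_A(R;f)|\le C\int f\,\big(H(\rho,A)+|\nabla\sqrt R|^2\big).\tag{4}$$
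For compactly supported $f$, this only requires $\sqrt R\in H^1$ near $\operatorname{supp}f$, since $R$ can be cut off elsewhere.

**Lemma 4 (comparison).** *Let $f$ have compact support and let $0<\eta<1$. Suppose that, near $\operatorname{supp}f$,*
$$R'=(1-\eta)URU^*+\eta S,$$
*where $R\ge0$ is bounded, $S\ge0$, $U$ is unitary, and $\sqrt R,\sqrt S,U\in H^1$. Then*
$$
\begin{aligned}
E_{A'}(R';f)\le E_A(R;f)&+C\eta\int f\big(\rho^{4/3}+H(\operatorname{tr}S,A')+|\nabla\sqrt S|^2\big)\\
&+\frac C\eta\int f\rho\,\big(|\nabla U|^2+|A-A'|^2+|A|^2|U-1|^2\big).
\end{aligned}
$$

*Proof.* Let $\Gamma$ be admissible for $E_A(R;f)$. Choose a smooth cutoff $0\le\psi\le1$ that equals one near $\operatorname{supp}f$ and is compactly supported where the hypotheses hold and $R_\Gamma=R$. Let $\Gamma_S$ be the state of Lemma 3 for $\psi^2S$.

Glue $\Gamma$ and $\Gamma_S$ with $B_1=\sqrt{1-\eta}\,\psi U$ and $B_2=\sqrt\eta$. The resulting state $\Gamma'$ has spin density $R'$ near $\operatorname{supp}f$. By Lemmas 1 and 2,
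$$I_{f\otimes f}(\Gamma')\le(1-\eta)^2I_{f\otimes f}(\Gamma)\le I_{f\otimes f}(\Gamma)+C\eta\int f\rho^{4/3}.$$
For the kinetic energy, write $D_{A'}(Uu)=UD_Au+Zu$, where
$$Z=-i\nabla U-\tfrac12(A'-A)\sigma_3U-\tfrac12A[\sigma_3,U-1].$$
Since $(1-\eta)|v+v'|^2\le|v|^2+\eta^{-1}|v'|^2$, on $\operatorname{supp}f$ we have
$$\tau_{A'}[\gamma']\le\tau_A[\gamma]+\eta^{-1}\rho|Z|^2+\eta\,\tau_{A'}[\gamma_S].$$
Apply Lemma 3 and take the infimum over $\Gamma$. ∎

## 4. Localization and the thermodynamic limit

Let $0<\delta\le\ell$. Fix a real radial $\zeta\in C_c^\infty(\mathcal B(0,\delta))$ with $\int\zeta^2=1$ and $\int|\nabla\zeta|^2\le C\delta^{-2}$.

Let $Q$ be a random cube centred at the origin. Its orientation is uniform, and its side $L$ is independent of the orientation, with probability density $2L/\ell^2$ on $(0,\ell)$. The weight $f_{Q,z}=1_{Q+z}*\zeta^2$ is supported in the open ball $\mathcal B(z,2\ell)$. Define
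$$\Lambda_A(R;z)=\mathbb E\,\frac{E_A(R;f_{Q,z})}{|Q|},\qquad w=\mathbb E\,\frac{f_{Q,0}}{|Q|},\qquad h(x-y)=\mathbb E\int\frac{f_{Q,z}(x)f_{Q,z}(y)}{|Q|}\,dz .$$
An admissible state remains admissible for nearby $(Q,z)$, and its energy is continuous in $(Q,z)$. Thus $E_A(R;f_{Q,z})$ is upper semicontinuous in $(Q,z)$, hence measurable.

The function $w$ is a probability density on $\mathcal B(0,2\ell)$, and $0\le h\le1_{\mathcal B(0,4\ell)}$. By (4),
$$|\Lambda_A(R;z)|\le C\int w(x-z)\big(H(\rho,A)+|\nabla\sqrt R|^2\big)(x)\,dx.\tag{5}$$
The localization error is measured by
$$\xi(\rho)=\frac\rho\ell+\frac\rho{\ell\delta}+\frac\delta\ell\rho^{4/3}.$$

**Proposition 5.** *Let $\sqrt R\in H^1$ and $\int\rho|A|^2<\infty$. Every state $\Gamma$ with spin density $R$ satisfies*
$$E_A(R)-C\int\xi(\rho)\le\int\Lambda_A(R;z)\,dz\le T_A(\Gamma)+I_h(\Gamma),\tag{6}$$
$$I_h(\Gamma)\le I(\Gamma)+C\int\xi(\rho)\qquad\text{if }I(\Gamma)\le0.\tag{7}$$
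*Consequently,*
$$\Big|E_A(R)-\int\Lambda_A(R;z)\,dz\Big|\le C\int\xi(\rho).\tag{8}$$

*Proof of (6).* For the second inequality, use $\Gamma$ as a trial state for every weight.

For the first, fix $Q$ and $z$, and tile space by the lattice translates of $Q+z$. Let $f_1,f_2,\dots$ be the corresponding weights. Fix $n$ and put $f_0=\sum_{j>n}f_j$, so that $\sum_{j=0}^nf_j=1$.

For any measurable set $X$, the Cauchy–Schwarz inequality gives
$$\big|\nabla\sqrt{1_X*\zeta^2}\big|^2\le1_X*|\nabla\zeta|^2.\tag{9}$$
Hence the $\sqrt{f_j}$ are Lipschitz and $\sum_{j=0}^n|\nabla\sqrt{f_j}|^2\le C\delta^{-2}1_\Sigma$, where $\Sigma$ is the $\delta$-neighbourhood of the faces of the tiling.

Choose $\Gamma_j$ admissible for $E_A(R;f_j)$ for $1\le j\le n$, and let $\Gamma_0=\Gamma$. Glue these $n+1$ states with $B_j=\sqrt{f_j}$. The resulting state has spin density exactly $R$. Moreover,
$$\tau_A\big[\sqrt{f_j}\,\gamma_j\sqrt{f_j}\big]=f_j\tau_A[\gamma_j]+\rho|\nabla\sqrt{f_j}|^2+\tfrac12\nabla f_j\cdot\nabla\rho,$$
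and the last terms sum to zero. Lemma 1 and minimization over $\Gamma_1,\dots,\Gamma_n$ give
$$E_A(R)\le\sum_{j=1}^nE_A(R;f_j)+\mathcal E_A(\Gamma;f_0)+C\delta^{-2}\int_\Sigma\rho .$$
As $n\to\infty$, the middle term vanishes by dominated convergence, and the series converges absolutely by (4).

Now average over $z\in Q$. The series becomes $|Q|^{-1}\int_{\mathbb R^3}E_A(R;f_{Q,z})\,dz$. A given point lies in $\Sigma$ for a fraction at most $6\delta/L$ of these translations. Averaging over $Q$ and using $\mathbb E L^{-1}=2/\ell$ proves (6).

*Proof of (7).* We have $h=h_0*\zeta^2*\zeta^2$, where
$$h_0(x)=\mathbb E\frac{|Q\cap(Q+x)|}{|Q|}=\mathbb E\,g(|x|/L),\qquad g(r)=\int_{S^2}\prod_{i=1}^3(1-r|\omega_i|)_+\,\frac{d\omega}{4\pi}.$$
Products of nonnegative, nonincreasing convex functions are convex, so $g$ is convex. It vanishes for large $r$, and $g(0)=1$, $g'(0+)=-3/2$. Therefore $g(r)=\int(1-sr)_+\,d\nu(s)$ for a probability measure $\nu$ on $(0,\infty)$ with mean $3/2$. Integrating over $L$ gives
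$$h_0(x)=\int(1-s|x|/\ell)_+^2\,d\nu(s).$$
Thus $h_0$ is $(3/\ell)$-Lipschitz, and
$$\frac{1-h_0(x)}{|x|}=\int\frac s\ell\,\Phi\Big(\frac{sx}\ell\Big)\,d\nu(s),\qquad\Phi(x)=\begin{cases}2-|x|,&|x|\le1,\\ 1/|x|,&|x|\ge1.\end{cases}$$
The function $\Phi$ is the Coulomb interaction of two uniformly charged spheres of radius $1/2$. Its Fourier transform is $8\pi(1-\cos|k|)/|k|^4\ge0$. Hence (3) gives
$$I_{1-h_0}(\Gamma)\ge-\frac3{2\ell}\int\rho .$$

Next put $\alpha=6\delta/\ell$ and $k=\alpha+h_0-h$. The Lipschitz bound gives $0\le k\le2\alpha$. Also $\widehat{h_0}\ge0$, because $h_0$ is an average of autocorrelations. Hence $\widehat{h_0}-\widehat h=\widehat{h_0}\,(1-|\widehat{\zeta^2}|^2)\ge0$, so $k$ is positive definite. Lemma 2 gives $I_k(\Gamma)\ge-C\alpha\int\rho^{4/3}$. Now (7) follows from the identity
$$I_h=(1+\alpha)I-I_{1-h_0}-I_k .$$

*Proof of (8).* By (QF), the infimum defining $E_A(R)$ may be restricted to states with $I(\Gamma)\le0$. Combine (6) and (7). ∎

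For constant $R$ and $A=q$, translation invariance shows that $\Lambda_q(R;z)$ is independent of $z$. We denote it by $\Lambda_q(R)$.

**Corollary 6.** *Part (a) of the theorem holds. For all $0<\delta\le\ell$,*
$$|e(R,q)-\Lambda_q(R)|\le C\xi(\rho),\qquad|e(R,q)|\le CH(\rho,q),\tag{10}$$
*with a universal constant $C$. For constant data as in Lemma 4,*
$$e(R',q')\le e(R,q)+C\eta\big(\rho^{4/3}+H(\operatorname{tr}S,q')\big)+\frac{C\rho}\eta\big(|q-q'|^2+|q|^2|U-1|^2\big).\tag{11}$$

*Proof.* We have $0\le\Theta_N\le1$ and $\int\Theta_N=V_N$. Outside the $C\delta_N$-neighbourhood of $\partial\Omega_N$, we have $\Theta_N=1_{\Omega_N}$. As in (9),
$$\int|\nabla\sqrt{\Theta_N}|^2\le C\delta_N^{-1}V_N^{2/3}=o(V_N).$$

Fix $\ell$ and $\delta$. Outside the $(C\delta_N+2\ell)$-neighbourhood of $\partial\Omega_N$, we have $\Lambda_q(\Theta_NR;z)=1_{\Omega_N}(z)\Lambda_q(R)$. That neighbourhood has volume $o(V_N)$, so by (5) it contributes $o(V_N)$ to the integral over $z$. Thus (8) gives, with the universal constant of (8),
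$$\limsup_{N\to\infty}\big|V_N^{-1}E_q(\Theta_NR)-\Lambda_q(R)\big|\le C\xi(\rho).$$
For $\delta=1$ and $\ell\to\infty$, the right side tends to zero. Together with (2), this proves that the limit exists and is independent of the data. It also proves the first bound in (10). The second bound and (11) follow from (5) and Lemma 4 in the same limit.

For measurability, let $(R_n,q_n)\to(R,q)$. If $R$ has rank one, choose unitaries $U_n\to1$ that map its range onto the top eigenspace of $R_n$. Otherwise take $U_n=1$. For fixed $\eta$, the matrix
$$S_n=\eta^{-1}\big(R_n-(1-\eta)U_nRU_n^*\big)$$
is nonnegative for large $n$, and its trace tends to $\rho$. Apply (11), let $n\to\infty$, and then let $\eta\to0$. This shows that $e$ is upper semicontinuous, hence Borel. ∎

## 5. Decreasing the minority spin

**Lemma 7.** *Fix $r>0$, $q\in\mathbb R^3$ and a rank-one orthogonal projection $P$ on $\mathbb C^2$. Put $R_t=r\big((1-t)P+t(1-P)\big)$. For $0\le s\le t\le1/2$,*
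$$e(R_s,q)\le e(R_t,q)+CH(r,q)\,(t^{1/3}-s^{1/3}).$$

*Proof.* Write $H=H(r,q)$ and $F(t)=e(R_t,q)$, and assume $t>0$. The function $F$ is convex, because trial states can be mixed and the Hartree term of $\Theta_NR_t$ does not depend on $t$. Hence
$$F(s)-F(t)\le(1-s/t)\big(F(0)-F(t)\big).$$
Since $(1-s/t)\,t^{1/3}\le3(t^{1/3}-s^{1/3})$, it suffices to treat $s=0$.

Set $\eta=t^{1/3}$, $\delta=r^{-1/3}$ and $\ell=\delta/\eta$. Then $\xi(r)+tr^2\ell^2\le C\eta H$. Take a state $\Gamma$ with spin density $\Theta_NR_t$ such that $I(\Gamma)\le0$ and $\mathcal E_q(\Gamma)\le E_q(\Theta_NR_t)+1$. For large $N$, Lemma 2 and (10) give $T_q(\Gamma)\le CHV_N$.

The state $\Gamma'=\Gamma|_P$ has spin density $(1-t)\Theta_NR_0$. Its pair density is at most that of $\Gamma$, so $c_{\Gamma'}\le c_\Gamma+2tr^2\,\Theta_N\otimes\Theta_N$. By (7),
$$I_h(\Gamma')\le I_h(\Gamma)+Ctr^2\ell^2V_N\le I(\Gamma)+C\eta HV_N .$$

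For the kinetic energy, split an orbital as $u=v+v'$, with $v=Pu$. Since $v$ and $v'$ take values in fixed orthogonal subspaces, integration by parts gives $\langle D_qv,D_qv'\rangle=-\langle\sigma_3\,q\cdot D_qv,v'\rangle$. Therefore
$$\|D_qu\|^2\ge(1-\eta)\|D_qv\|^2-\eta^{-1}|q|^2\|v'\|^2 .$$
Sum over the orbitals. Since $\sum\|v'\|^2=trV_N$ and $\eta\le2^{-1/3}$, we obtain $T_q(\Gamma')\le T_q(\Gamma)+C\eta HV_N$.

Apply (6) to $\Gamma'$, divide by $V_N$, and let $N\to\infty$. This gives
$$e((1-t)R_0,q)\le F(t)+C\eta H.$$
Finally, $R_0=(1-t)\cdot(1-t)R_0+t\,(2-t)R_0$. So (11), with $t$ in place of $\eta$, gives $F(0)\le e((1-t)R_0,q)+CtH$. ∎

## 6. Proof of the estimate

Assume the hypotheses of (b) and put $A=\nabla\varphi$. By Morrey's inequality, we may take $R$ and $A$ continuous. Until the last step, let $0<\varepsilon\le1$ and choose
$$\delta=1,\qquad\ell=1/\varepsilon .$$
By (2) and (8), it remains to compare $\Lambda_A(R;z)$ with $e(R(z),A(z))$.

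Fix $z$, and let $K$ be the closed ball of radius $2\ell$ about $z$. Write $\operatorname{osc}F=\max_{x,y\in K}|F(x)-F(y)|$ and
$$M=\max_K\rho,\qquad d_\beta=M^{-\beta}\operatorname{osc}R^\beta,\qquad d=d_{1/3}\le C.$$
If $M=0$, set $d_\beta=0$.

We use two elementary facts about Hermitian matrices. First, their ordered eigenvalues are $1$-Lipschitz. Second, if $X$ and $Y$ have orthonormal eigenpairs $(x_i,u_i)$ and $(y_j,v_j)$, then
$$|g(X)-g(Y)|^2=\sum_{i,j}|g(x_i)-g(y_j)|^2\,|\langle u_i,v_j\rangle|^2 .$$
So Lipschitz bounds for scalar functions carry over to $2\times2$ matrices. By Jensen's inequality, so do Hölder bounds, up to a constant. In particular,
$$d_{\beta'}\le C_{\beta,\beta'}\,d_\beta^{\min\{1,\beta'/\beta\}}.\tag{12}$$

For $x\in K$, define
$$G(x)=\varepsilon\rho(x)+(\varepsilon+d)\,H(\rho(x),A(x))+\varepsilon^{-1}(\min_K\rho)(\operatorname{osc}A)^2 .$$

**Lemma 8.** *We have*
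$$|\Lambda_A(R;z)-e(R(z),A(z))|\le CG(z)+C\int w(x-z)\big(G(x)+\varepsilon^{-1}|\nabla\sqrt R(x)|^2\big)\,dx .$$

*Proof.* Put $\eta=\varepsilon+C_0d$, where $C_0$ is a large universal constant. If $\eta\ge1$ or $M=0$, the claim follows from (5) and (10).

Otherwise $d\le1/C_0$ is small. By (12), $\operatorname{osc}R\le CdM$, so $M/2\le\rho\le M$ on $K$. Put $r=\rho(z)$ and $q=A(z)$. Let $t(x)\in[0,1/2]$ be the smaller eigenvalue of $R(x)/\rho(x)$. The smaller eigenvalue of $R^{1/3}$ oscillates by at most $dM^{1/3}$, so $\operatorname{osc}t^{1/3}\le Cd$.

*Step 1: comparison matrices.* We construct a unitary field $U$ on $K$ and constant matrices $R_\pm\ge0$ of trace $r$ such that, with $\widehat R=U^*RU$,
$$|U-1|\le Cd,\qquad M|\nabla U|^2\le C|\nabla\sqrt R|^2,\tag{13}$$
$$(1-Cd)R_-\le\widehat R,\qquad(1-Cd)\widehat R\le R_+,\tag{14}$$
$$e(R_-,q)-CdH(r,q)\le e(R(z),q)\le e(R_+,q)+CdH(r,q).\tag{15}$$
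The constants here do not depend on $C_0$.

*Case 1: $t(z)\ge1/4$.* Then $R\ge M/10$ on $K$. Take $U=1$ and $R_\pm=R(z)$.

*Case 2: $t(z)<1/4$.* The eigenvalues of $R(x)$ differ by at least $M/5$ on $K$. Let $P_x$ be the projection onto the top eigenspace, and put $P=P_z$. Set
$$U(x)=\frac{P_xP+(1-P_x)(1-P)}{\sqrt{\operatorname{tr}P_xP}} .$$
This matrix is unitary, satisfies $UPU^*=P_x$, and equals $1$ at $z$. Because of the spectral gap and the smallness of $d$, it is a smooth function of $R(x)/M$ with universally bounded derivative. Together with $|\nabla R|\le2\sqrt M\,|\nabla\sqrt R|$, this gives (13).

Now $\widehat R=\rho\,\big((1-t)P+t(1-P)\big)$. In the notation of Lemma 7, take
$$R_-=R_{\min_Kt},\qquad R_+=R_{\max_Kt}.$$
These three matrices are diagonal in the same basis, and (14) follows entry by entry. Lemma 7 gives (15).

*Step 2: the added densities.* Choose $C_0$ so large that $Cd\le\eta/2$ in (14). Define
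$$S_-=\frac{\widehat R-(1-\eta)R_-}\eta,\qquad S_+=\frac{R_+-(1-\eta)\widehat R}\eta .$$
By (14), $S_\pm\ge\widehat R/2$. Since $|\rho-r|\le CdM$, we also have $\operatorname{tr}S_\pm\le CM$. We claim that, for $x,y\in K$,
$$\big|\sqrt{S_\pm(x)}-\sqrt{S_\pm(y)}\big|\le C\eta^{-1}\big|\sqrt{R(x)}-\sqrt{R(y)}\big|.\tag{16}$$
Indeed, $S_\pm(x)-S_\pm(y)$ equals $\widehat R(x)-\widehat R(y)$ times a number of modulus at most $\eta^{-1}$.

In Case 1, the spectra of $R$ and $S_\pm$ lie in $[M/20,CM]$. The Lipschitz bounds for the square root and the square then give (16).

In Case 2, the matrices are diagonal in a fixed basis. Apply the identity $|\sqrt a-\sqrt{a'}|=|a-a'|/(\sqrt a+\sqrt{a'})$ to each entry, and use $S_\pm\ge\widehat R/2$. This gives (16) with $\widehat R$ on the right. The diagonal entries of $\sqrt{\widehat R}$ are the ordered eigenvalues of $\sqrt R$, so (16) follows.

Taking difference quotients, we obtain $\sqrt{S_\pm}\in H^1$ and $|\nabla\sqrt{S_\pm}|\le C\eta^{-1}|\nabla\sqrt R|$ in the interior of $K$. By (13), the same holds for $\sqrt{US_-U^*}=U\sqrt{S_-}\,U^*$.

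*Step 3: comparison.* Apply Lemma 4 to the two identities
$$R=(1-\eta)UR_-U^*+\eta\,US_-U^*,\qquad R_+=(1-\eta)U^*RU+\eta S_+ .$$
Use $|A-q|\le\operatorname{osc}A$, $d^2/\eta\le\eta$ and $\varepsilon\le\eta<1$. After averaging over the weights $f_{Q,z}$, we get
$$\Lambda_A(R;z)\le\Lambda_q(R_-)+C\mathcal R,\qquad\Lambda_q(R_+)\le\Lambda_A(R;z)+C\mathcal R,$$
where
$$\mathcal R=\eta H(r,q)+\varepsilon^{-1}M(\operatorname{osc}A)^2+\varepsilon^{-1}\int w(x-z)|\nabla\sqrt R(x)|^2\,dx .$$
By (10), $|\Lambda_q(R_\pm)-e(R_\pm,q)|\le C\varepsilon(r+r^{4/3})$. Now (15) and $M\le2\min_K\rho$ finish the proof. ∎

The remaining step is a real-variable estimate. Put
$$X=\rho+\rho^\kappa+\rho|A|^2,$$
$$W=\varepsilon^{-b}|\nabla R^\theta|^p+\varepsilon^{1-2p}\Big(\rho|\nabla A|^p+1_{\{A\ne0\}}|A|^2|\nabla R^{1/p}|^p\Big),$$
and write $\langle\cdot\rangle_K$ for the average over $K$.

**Lemma 9.** *On $K$ we have $G\le C\varepsilon X+C\langle W\rangle_K$.*

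*Proof.* Morrey's inequality on $K$ reads
$$(\operatorname{osc}F)^p\le C\varepsilon^{-p}\langle|\nabla F|^p\rangle_K .\tag{17}$$
We repeatedly use $y\le1+y^n$ for $y\ge0$ and $n\ge1$. Clearly $\varepsilon\rho+\varepsilon H\le C\varepsilon X$. Three kinds of terms remain.

*(i) The oscillation of $A$.* Take $y=(\operatorname{osc}A/\varepsilon)^2$ and $n=p/2$. By (17),
$$\varepsilon^{-1}(\min_K\rho)(\operatorname{osc}A)^2\le\varepsilon\rho+\varepsilon^{1-p}(\min_K\rho)(\operatorname{osc}A)^p\le\varepsilon\rho+C\langle W\rangle_K .$$

*(ii) The terms $d\rho^m$, with $m=4/3$ or $5/3$.* Put
$$n=\max\{p,3p\theta\},\qquad m'=\frac{mn-p\theta}{n-1}.$$
Then $b=n+p-1$. Also $m'\ge1$, because $p\theta\le n/3$. We have $m'\le2$, because $p\theta\ge1$ and $n>3$, and $m'\le5/3$ if $p\theta\ge5/3$. Thus $1\le m'\le\kappa$.

By (12), $d^n\le Cd_\theta^p$. Taking $y=\rho^{m-m'}d/\varepsilon$ where $\rho>0$, and using (17), gives
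$$d\rho^m\le\varepsilon\rho^{m'}+\varepsilon^{1-n}\rho^{p\theta}d^n\le\varepsilon X+C\varepsilon^{1-n}(\operatorname{osc}R^\theta)^p\le\varepsilon X+C\langle W\rangle_K .$$

*(iii) The term $d\rho|A|^2$.* Let $a=\min_K|A|$ and
$$g=\rho^{1/p}\Big(|A|^{2/p}-(a^2+\varepsilon)^{1/p}\Big)_+ .$$
Since $\rho^{1/p}$ is the Schatten $p$-norm of $R^{1/p}$, we have $|\nabla\rho^{1/p}|\le|\nabla R^{1/p}|$ on $\{A\ne0\}$. The function $g$ vanishes on the open set $\{|A|^2<\varepsilon\}$. Hence $g\in W^{1,p}_{\rm loc}(\mathbb R^3)$, and
$$|\nabla g|^p\le C\,1_{\{A\ne0\}}|A|^2|\nabla R^{1/p}|^p+C\varepsilon^{1-p/2}\rho|\nabla A|^p .$$
Moreover, $g$ vanishes at a point of $K$ where $|A|=a$. So (17) gives $g^p\le C\langle W\rangle_K$ on $K$. Since $\rho|A|^2\le C(\rho a^2+\varepsilon\rho+g^p)$ and $d\le C$, it remains to bound $d\rho a^2$.

This term vanishes if $a=0$. Otherwise $K\subset\{A\ne0\}$, so (17) applies to $R^{1/p}$. By (12), $d\le Cd_{1/p}$. Therefore
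$$d\rho a^2\le\varepsilon\rho a^2+\varepsilon^{1-p}a^2Md^p\le\varepsilon\rho|A|^2+C\varepsilon^{1-p}a^2(\operatorname{osc}R^{1/p})^p\le\varepsilon X+C\langle W\rangle_K .\qquad∎$$

**Conclusion of the proof.** Lemmas 8 and 9 give, for every $z$,
$$|\Lambda_A(R;z)-e(R(z),A(z))|\le C\varepsilon X(z)+C\langle W\rangle_{\mathcal B(z,2\ell)}+C\int w(x-z)\big(\varepsilon X+\varepsilon^{-1}|\nabla\sqrt R|^2\big)(x)\,dx .$$
Integrate over $z$ and use (8), noting that $\xi(\rho)\le C\varepsilon X$. For $0<\varepsilon\le1$, we obtain
$$\Big|E_A(R)-\int e(R,A)\Big|\le C_1\int\big(\varepsilon X+\varepsilon^{-1}|\nabla\sqrt R|^2+W\big),\tag{18}$$
where $C_1=C_1(p,\theta)$.

By (4) and (10), we may enlarge $C_1$ so that the left side is also at most $C_1\int(X+|\nabla\sqrt R|^2)$. In view of (2), this last bound proves (1) for $\varepsilon\ge C_1$. For $\varepsilon<C_1$, apply (18) with $\varepsilon/C_1$ in place of $\varepsilon$. This proves the theorem. ∎

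## References

1. V. Bach, E. H. Lieb, J. P. Solovej, *Generalized Hartree–Fock theory and the Hubbard model*, J. Stat. Phys. 76 (1994), 3–89.
2. L. Coffman, G. Smith, X. Gao, *Measuring non-Gaussian magic in fermions: convolution, entropy, and the violation of Wick's theorem and the matchgate identity*, arXiv:2501.06179.
3. M. A. Csirik, *The transverse spin-gradient approximation in noncollinear spin density functional theory*, arXiv:2611.34301.
4. M. A. Csirik, A. Laestadius, *The non-uniform electron gas*, arXiv:2603.21200.
5. F. G. Eich, E. K. U. Gross, *Transverse spin-gradient functional for noncollinear spin-density-functional theory*, Phys. Rev. Lett. 111 (2013), 156401.
6. C. Fefferman, R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoam. 2 (1986), 119–213.
7. G. M. Graf, D. Schenker, *On the molecular limit of Coulomb gases*, Comm. Math. Phys. 174 (1995), 215–227.
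8. R. L. Hudson, *A quantum-mechanical central limit theorem for anti-commuting observables*, J. Appl. Probab. 10 (1973), 502–509.
9. M. Lewin, *Geometric methods for nonlinear many-body quantum systems*, J. Funct. Anal. 260 (2011), 3535–3595.
10. M. Lewin, E. H. Lieb, R. Seiringer, *The local density approximation in density functional theory*, Pure Appl. Anal. 2 (2020), 35–73; arXiv:1903.04046.
11. E. H. Lieb, S. Oxford, *Improved lower bound on the indirect Coulomb energy*, Int. J. Quantum Chem. 19 (1981), 427–439.
12. E. H. Lieb, J. P. Solovej, J. Yngvason, *Ground states of large quantum dots in magnetic fields*, Phys. Rev. B 51 (1995), 10646–10665.
13. X. Lyu, K. Bu, *Fermionic Gaussian testing and non-Gaussian measures via convolution*, arXiv:2409.08180.
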